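\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\one}{\mathbf{1}}

\title{Strongly Irreducible Subshifts with Prescribed Periodic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
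For $d\ge2$, we determine which periodic points a strongly irreducible $\Z^d$-subshift can have.
Every non-empty subshift $Y$ is contained in a strongly irreducible subshift $X$, over the same alphabet, with exactly the same periodic points.
One can also arrange that $X$ is free if $Y$ is free, and that the entropy of $X$ is arbitrarily close to that of $Y$.
In the opposite direction, the $\Z^2$-subshifts defined by prescribing how often witnesses of aperiodicity must occur are never strongly irreducible.
These results answer two questions of Hochman.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

In all that follows, $A$ is a finite alphabet with at least two symbols and $d\ge2$.
Distances in $\Z^d$ are measured in the maximum norm.
A subshift is a closed shift-invariant set $X\subseteq A^{\Z^d}$.
It is \emph{strongly irreducible with gap $r$} if, for all $x,y\in X$ and all $E,F\subseteq\Z^d$ with $\dist(E,F)>r$, there is $z\in X$ such that
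\[
 z|_E=x|_E\qquad\text{and}\qquad z|_F=y|_F .
\]
Such a point $z$ is called a \emph{gluing}.
A point is \emph{periodic} if its orbit is finite, and $\Per(X)$ denotes the set of periodic points of $X$.
The subshift is \emph{free} if no non-zero element of $\Z^d$ fixes any of its points.

Repeated gluing produces a great many configurations, and one may expect some of them to be periodic.
We study the corresponding extension problem.
Given a subshift $Y$, can it be enlarged to a strongly irreducible subshift without creating any new periodic point?

Several classical results point towards a negative answer.
Bertrand~\cite{B88} and, independently, Weiss (see~\cite[Theorem~1.3]{CC12}) proved that periodic points are dense in every strongly irreducible $\Z$-subshift.
Lightwood~\cite{L03} proved the same for strongly irreducible $\Z^2$-subshifts of finite type.
Ceccherini-Silberstein and Coornaert~\cite[Theorem~1.1]{CC12} showed that, over any residually finite group, a strongly irreducible subshift of finite type with one periodic point has a dense set of them.
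Poirier and Salo~\cite{PS24} obtained density in $\Z^d$ when the gluings are given by a block map.
On the other hand, Hochman~\cite{H25} constructed, for every $d\ge2$, a strongly irreducible $\Z^d$-subshift with no periodic point.
Salo~\cite{S26} used that example to obtain a strongly irreducible subshift whose automorphism group is not residually finite.

Hochman's example is one particular subshift over a very large alphabet, and he asked whether the most direct aperiodic subshifts could be used instead.
Let $R=(R_n)_{n\ge1}$ be a sequence of positive integers.
An \emph{$n$-aperiodic pair} for $x\in A^{\Z^2}$ is a pair of sites $u,v$ with $u-v\in n\Z^2$ and $x(u)\ne x(v)$.
Put
\[
 X_R:=\{x\in A^{\Z^2}:\text{for all $n$, every $R_n\times R_n$ square contains an $n$-aperiodic pair for $x$}\}.
\]
This subshift has no periodic point.
By compactness, every subshift of $A^{\Z^2}$ without periodic points lies in some $X_R$.
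Hochman found special sequences for which $X_R$ is not strongly irreducible, and left two questions open.

\begin{question}[{\cite[Section~1.2]{H25}}]\label{q:one}
Is there a sequence $R$ for which $X_R$ is non-empty and strongly irreducible?
\end{question}

\begin{question}[{\cite[Section~1.2]{H25}}]\label{q:two}
Is there a sequence $R$, with $X_R$ non-empty, and a rule for gluing configurations, such that the closure of $X_R$ under this rule contains no periodic point?
\end{question}

Our first theorem solves the extension problem for every subshift and every $d\ge2$.

\begin{maintheorem}\label{thm:sandwich}
Let $\varnothing\ne Y\subseteq Z\subseteq A^{\Z^d}$ be subshifts, where $Z$ is strongly irreducible with gap $r$.
Then there is a subshift $X$ with $Y\subseteq X\subseteq Z$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $X$ is strongly irreducible with gap $39r+16$;
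\item $\Per(X)=\Per(Y)$;
\item a subgroup of $\Z^d$ that fixes no point of $Y$ fixes no point of $X$.
\end{enumerate}
If $Z=A^{\Z^d}$ and $|A|>2\cdot3^d$, then the gap in \textup{(1)} can be taken to be $1$.
\end{maintheorem}

The full shift has gap $0$.
Thus every subshift without periodic points, and every free subshift, lies in a strongly irreducible one of the same kind with gap $16$.
In particular, Question~\ref{q:two} has a positive answer, and \emph{every} sequence $R$ with $X_R\ne\varnothing$ works; see Corollary~\ref{cor:closure}.
Theorem~\ref{thm:sandwich} also describes all sets of periodic points of strongly irreducible subshifts; see Corollary~\ref{cor:periodic_sets}.

The proof uses the basic strategy of~\cite{H25}.
A configuration is admitted if it has a hidden certificate made of sparse witnesses, and a witness destroyed by a gluing is moved into the region between $E$ and $F$.
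Our certificates are of a different form.
Each witness consists of one or two sites and slides along a chain of straight segments, one at each scale.
The segments are chosen with the help of a sequence of coarser and coarser descriptions of the pair $(E,F)$.
The certificate asks nothing of the configuration except that some witnesses be present, and this is why every point of $Y$ has one.

A suitable choice of $Z$ controls the topological entropy $h$.

\begin{maintheorem}\label{thm:entropy}
For every non-empty subshift $Y\subseteq A^{\Z^d}$ and every $\varepsilon>0$, there is a strongly irreducible subshift $X$ with $Y\subseteq X\subseteq A^{\Z^d}$ that satisfies \textup{(2)} and \textup{(3)} of Theorem~\ref{thm:sandwich} and has $h(X)\le h(Y)+\varepsilon$.
\end{maintheorem}

Our last theorem answers Question~\ref{q:one} in the negative, with no assumption on the growth of $R$.

\begin{maintheorem}\label{thm:never}
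For every alphabet $A$ and every sequence $R$, the subshift $X_R\subseteq A^{\Z^2}$ is either empty or not strongly irreducible.
\end{maintheorem}

We do not settle the finite type problem, namely whether strongly irreducible $\Z^d$-subshifts of finite type have periodic points when $d\ge3$.

Section~\ref{sec:preliminaries} collects notation and standard facts.
Section~\ref{sec:construction} introduces the certificates, shows how to glue them, and proves Theorems~\ref{thm:sandwich} and~\ref{thm:entropy}.
Section~\ref{sec:never} proves Theorem~\ref{thm:never}.
Section~\ref{sec:applications} gives applications to sets of periodic points and to gluing closures, and ends with some open problems.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Subsets of \texorpdfstring{$\Z^d$}{Zd}}
For $v\in\Z^d$, $E\subseteq\Z^d$ and an integer $t\ge0$, write
\[
 B(v,t)=\{w\in\Z^d:\|w-v\|\le t\},\qquad B(E,t)=\bigcup_{v\in E}B(v,t).
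\]
We call $B(v,t)$ a \emph{cube of radius $t$}.
Connectedness refers to the nearest-neighbour graph.

A set is \emph{$s$-separated} if its distinct points are at distance greater than $s$.
An \emph{$s$-net} is an $s$-separated set $H$ with $B(H,s)=\Z^d$.
Every $s$-separated set extends to an inclusion-maximal one, which is an $s$-net.

\begin{lemma}\label{lem:packing}
Let $s,k\ge1$ be integers.
An $s$-separated set of diameter at most $ks$ has at most $k^d$ points.
\end{lemma}

\begin{proof}
The set lies in a product of $d$ real intervals of length $ks$.
This product is a union of $k^d$ boxes of diameter $s$, and each box contains at most one point of the set.
\end{proof}

Let $e_1,\dots,e_d$ be the standard basis, and put $\ell_i(v)=v+\Z e_i$.
An \emph{$i$-tube of radius $\rho$} is a set of the form $B(\ell_i(v),\rho)$.
It confines every coordinate other than the $i$th to $2\rho+1$ values.
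Hence
\begin{equation}\label{eq:tubes}
 \text{a $1$-tube and a $2$-tube of radius $\rho$ have at most $(2\rho+1)^d$ common points.}
\end{equation}

\subsection{Strongly irreducible subshifts}
The shift action is $(S^gx)(v)=x(v+g)$.
If $\mathcal P_m(X)$ is the set of restrictions of points of $X$ to $\{1,\dots,m\}^d$, then
$h(X)=\lim_m m^{-d}\log|\mathcal P_m(X)|$.

\begin{lemma}\label{lem:intersection}
If $X_1\supseteq X_2\supseteq\cdots$ are strongly irreducible with the same gap $r$, then so is $\bigcap_mX_m$.
\end{lemma}

\begin{proof}
Given two points of the intersection, choose a gluing in each $X_m$ and take a limit point.
\end{proof}

\begin{lemma}\label{lem:one_site}
Let $Z$ be strongly irreducible with gap $r$ and have at least two points.
For all $z\in Z$, $v\in\Z^d$ and $c\in A$, there is $z'\in Z$ with $z'(v)\ne c$ that agrees with $z$ outside $B(v,r)$.
\end{lemma}

\begin{proof}
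At least two symbols occur in $Z$, so some $y\in Z$ has $y(v)\ne c$.
Glue $z$ on $\Z^d\setminus B(v,r)$ to $y$ on $\{v\}$.
\end{proof}

The next lemma is a version of the minimality argument of Bertrand and Weiss.

\begin{lemma}\label{lem:exchange}
Let $X$ be strongly irreducible and have at least two points.
There are $b\ge0$ and patterns $p,p'\in A^{B(0,b)}$ occurring in $X$, with $p(0)\ne p'(0)$, such that replacing one occurrence of either pattern by the other in a point of $X$ gives a point of $X$.
\end{lemma}

\begin{proof}
Let $r$ be the gap and $K=B(0,r)$.
For $x\in X$, put
\[
 W(x)=\{z|_K:z\in X\text{ agrees with $x$ outside }K\},
\]
and choose $x$ with $|W(x)|$ minimal.
Since $X$ is closed and $A^K$ is finite, there is $b\ge r$ such that $W(x')\subseteq W(x)$ whenever $x'\in X$ agrees with $x$ on $B(0,b)\setminus K$.
By minimality, $W(x')=W(x)$ for all such $x'$.
Lemma~\ref{lem:one_site} gives two members of $W(x)$ with different symbols at $0$.
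Extend both of them by $x$ to $B(0,b)$.
\end{proof}

Two further results are needed only in Section~\ref{sec:never}.

\begin{theorem}[{Lightwood~\cite[Lemma~9.2]{L03}}]\label{thm:lightwood}
Every non-empty strongly irreducible $\Z^2$-subshift of finite type has a periodic point.
\end{theorem}

\begin{lemma}[Lov\'asz local lemma]\label{lem:lll}
Consider countably many events, each determined by finitely many members of a countable family of independent random bits.
Suppose there are numbers $\alpha(\mathcal E)\in(0,1)$ such that, for every event $\mathcal E$,
\[
 \Pr(\mathcal E)\le\alpha(\mathcal E)\prod_{\mathcal E'}(1-\alpha(\mathcal E')),
\]
where $\mathcal E'$ ranges over the other events that share a bit with $\mathcal E$.
Then some assignment of the bits avoids all the events.
\end{lemma}

For finitely many events this is~\cite[Lemma~5.1.1]{AS}.
The general case follows by compactness.

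\section{Enlarging a subshift without creating periodic points}\label{sec:construction}

We first develop a way of describing a pair of sets at larger and larger scales.
We then define certificates and show that two of them can be glued.

\subsection{Sides at successive scales}
A \emph{side map} is a function $\sigma:\Z^d\to\{\sE,\sF,*\}$ such that no two points at distance $1$ take the values $\sE$ and $\sF$.
One should think of $\sE$ and $\sF$ as the two regions being glued, and of $*$ as the space between them.
A side map is constant on every connected set on which it omits the value $*$.

\begin{lemma}\label{lem:coarsening}
Let $\sigma$ be a side map, and let $N\ge1$ and $T>2N^d$ be integers.
There is a side map $\sigma'$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\sigma'(v)=*$, then $\sigma$ takes the value $*$ at more than $N$ points of $B(v,T)$.
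\item If $\sigma'(v)\ne*$, then $\sigma$ takes the value $\sigma'(v)$ at all but at most $N^d$ points of $B(v,T)$.
\item If $\sigma'(v)=\sE$ and $\sigma'(w)=\sF$, then $\|v-w\|>T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v$, and put $Q=B(v,T)$ and $U=Q\cap\sigma^{-1}(*)$.
If $|U|>N$, set $\sigma'(v)=*$.

Suppose that $|U|\le N$.
Call a non-empty slice $\{w\in Q:w_i=c\}$ \emph{clean} if it misses $U$.
There is a clean slice for every $i$, and $\sigma$ is constant on each clean slice.
Slices with different indices $i$ meet.
As $d\ge2$, the map $\sigma$ therefore takes one and the same value on all clean slices.
Let $\sigma'(v)$ be this value.
If $w\in Q$ lies in no clean slice, then for every $i$ its $i$th coordinate is the $i$th coordinate of a point of $U$.
There are at most $N^d$ such points $w$, which proves (2).

If $\|v-w\|\le T$, then $B(v,T)$ and $B(w,T)$ share at least $(T+1)^d>2N^d$ points.
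Hence (3) follows from (2).
In particular, $\sigma'$ is a side map.
\end{proof}

\subsection{Scaffolds and certificates}
Until the end of the proof of Theorem~\ref{thm:sandwich}, fix $Y$, $Z$ and $r$ as in that theorem.
Fix also an integer $T_0\ge0$, to be specified in Section~\ref{subsec:proofA}.

An \emph{obstruction} is either a finite orbit in $A^{\Z^d}$ that is disjoint from $Y$, or a subgroup of $\Z^d$ that fixes no point of $Y$.
There are countably many obstructions.
If there are none, or if $Z$ is a single point, then $X=Z$ satisfies Theorem~\ref{thm:sandwich}.
We exclude these cases and list the obstructions as a sequence indexed by $n\ge1$, allowing repetitions.

To the $n$th obstruction we attach a finite set $\mathcal L_n$ of \emph{labels} and a finite set $\Gamma_n\subseteq\Z^d$ of \emph{offsets}.
Each pair $(q,g)\in\mathcal L_n\times\Gamma_n$ is a \emph{test}.
\begin{itemize}
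\item If the obstruction is an orbit, then $\mathcal L_n$ is this orbit and $\Gamma_n=\{0\}$.
A configuration $x$ \emph{passes} the test $(q,0)$ at $u$ if $x(u)\ne q(u)$.
\item If the obstruction is a subgroup $\Lambda$, then $\mathcal L_n$ consists of one label $q$, and $\Gamma_n$ is a finite generating set of $\Lambda$ whose elements all have norm greater than $r$.
A configuration $x$ \emph{passes} the test $(q,g)$ at $u$ if $x(u)\ne x(u+g)$.
\end{itemize}
In the second case $\Lambda\ne\{0\}$, because $Y\ne\varnothing$.
So we may take $\Gamma_n=\{w,w+g_1,\dots,w+g_k\}$, where $g_1,\dots,g_k$ generate $\Lambda$ and $w\in\Lambda$ is long enough.
Put $\gamma_n=\max_{g\in\Gamma_n}\|g\|$.

There is an integer $t_n\ge0$ such that
\begin{equation}\label{eq:witness}
 \begin{gathered}
 \text{for all $y\in Y$, $q\in\mathcal L_n$ and $v\in\Z^d$, there are $u\in B(v,t_n)$ and $g\in\Gamma_n$}\\
 \text{such that $y$ passes the test $(q,g)$ at $u$.}
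 \end{gathered}
\end{equation}
Otherwise, a limit of shifts of points of $Y$ would lie in the given orbit, or be fixed by the given subgroup.

Put $k_0=2\cdot3^d$, and define recursively for $n\ge1$
\begin{equation}\label{eq:constants}
\begin{gathered}
 k_n=k_0+20^d|\mathcal L_n|,\qquad \rho_n=6T_{n-1},\qquad N_n=(4k_n)^2(2\rho_n+1)^d,\\
 s_n=N_n^d+2k_n(\rho_n+\gamma_n+t_n+1),\qquad T_n=3s_n .
\end{gathered}
\end{equation}
In particular, $\rho_n,\gamma_n,t_n\le s_n$ and $T_n>2N_n^d$.

A \emph{scaffold of depth $m$} consists of the following data.
For each $1\le n\le m$ there is an $s_n$-net $H_n$, whose points are called \emph{homes}.
For each $h\in H_n$ and each $q\in\mathcal L_n$ there is one \emph{token} of level $n$, with home $h$ and label $q$.
This token carries
\begin{itemize}
\item an offset $g\in\Gamma_n$, which determines its \emph{shape} $D=\{0,g\}$;
\item \emph{anchors} $a_n=h,a_{n-1},\dots,a_0$, with $a_{j-1}\in B(a_j,T_j)$ for $1\le j\le n$;
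\item \emph{directions} $i_n,\dots,i_1\in\{1,2\}$.
\end{itemize}
Primes denote the data of a second token.
For each $1\le j\le m$ we require the following separation condition.
\begin{itemize}
\item[$(\mathrm S_j)$] Consider two distinct tokens of level at least $j$ with $i_j=i'_j=i$, and let $\delta\in D$ and $\delta'\in D'$.
If $\|(a_j+\delta)-(a'_j+\delta')\|\le T_j$, then
\[
 \dist\bigl(\ell_i(a_{j-1}+\delta),\,\ell_i(a'_{j-1}+\delta')\bigr)>\rho_j .
\]
\end{itemize}
The \emph{rail} of a token at scale $j$ is the segment $\ell_{i_j}(a_{j-1})\cap B(a_j,T_j)$, which has $2T_j+1$ points.
Moving $a_{j-1}$ along this rail has no effect on $(\mathrm S_j)$.

A \emph{certificate of depth $m$} for a configuration $x$ is a scaffold of depth $m$, together with a \emph{position} $u\in B(a_0,T_0)$ for each token, such that $x$ passes the test $(q,g)$ of that token at $u$.
The points of $u+D$ are the \emph{sites} of the token.
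Define
\[
 X_m:=\{x\in Z:x\text{ has a certificate of depth }m\}.
\]

The next lemma bounds the number of tokens that compete at one scale.
The bound does not depend on $T_j$.
We state it for partially constructed scaffolds.

\begin{lemma}\label{lem:count}
Let $0\le j\le m$.
Suppose that the tokens of level greater than $j$ have been given offsets, anchors $a_{j+1},a_j$ and directions $i_{j+1}$ satisfying $(\mathrm S_{j+1})$.
If $j\ge1$, suppose also that the net $H_j$ and the offsets of some or all tokens of level $j$ have been chosen.
Then a cube of radius $3T_j$ meets $a_j+D$ for at most $k_j$ of these tokens.
\end{lemma}

\begin{proof}
Let $Q$ be such a cube.
Its diameter is $6T_j=\rho_{j+1}$.

Consider the tokens of level greater than $j$ with a given direction $i_{j+1}$ for which $a_j+D$ meets $Q$.
For each of them choose $\delta\in D$ with $a_j+\delta\in Q$.
By $(\mathrm S_{j+1})$, the points $a_{j+1}+\delta$ of distinct tokens are at distance greater than $T_{j+1}$.
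These points form a set of diameter at most $2T_{j+1}+\rho_{j+1}\le3T_{j+1}$.
By Lemma~\ref{lem:packing}, there are at most $3^d$ of them.
The two directions together contribute at most $k_0$ tokens.

If a token of level $j\ge1$ is counted, then its home is within $3T_j+\gamma_j\le10s_j$ of the centre of $Q$.
There are at most $20^d$ such homes, and each has $|\mathcal L_j|$ tokens.
\end{proof}

\begin{lemma}\label{lem:basic}
The sets $X_m$ form a decreasing sequence of subshifts containing $Y$.
The subshift $X=\bigcap_mX_m$ satisfies \textup{(2)} and \textup{(3)} of Theorem~\ref{thm:sandwich}.
\end{lemma}

\begin{proof}
Deleting the top level of a certificate leaves a certificate, so $X_{m+1}\subseteq X_m$.
Certificates can be translated, with each label in a finite orbit replaced by its shift.
Hence $X_m$ is invariant.
A certificate of depth $m$ can be recorded by writing at each home the data of its tokens, relative to that home.
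This gives a configuration over a finite alphabet, and all the requirements are closed conditions.
So $X_m$ is a continuous image of a compact set, and it is closed.

Let $x\in X_n$.
If the $n$th obstruction is an orbit, then $x$ differs from each point $q$ of that orbit at the position of a token with label $q$.
If it is a subgroup, then $x$ is not fixed by the offset of a token of level $n$.
This proves (3) and the inclusion $\Per(X)\subseteq\Per(Y)$.
It remains to construct a certificate of depth $m$ for a given $y\in Y$.

We treat the levels in the order $n=m,m-1,\dots,1$.
At level $n$, we choose any $s_n$-net $H_n$ and place its tokens one at a time.
All directions will be $1$, and a token of level $n$ with position $u$ will have $a_{n-1}=\dots=a_0=u$.
When a token of level $n$ is placed, we shall ensure the following for every token placed earlier:
\begin{enumerate}[label=\textup{(\roman*)}]
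\item the two tokens satisfy $(\mathrm S_n)$;
\item the distance between their sets of sites is greater than $\rho_n$.
\end{enumerate}
For $1\le j<n$, both tokens have their position as anchor $a_j$, and $\rho_n>T_j$.
So (ii) makes $(\mathrm S_j)$ vacuous for this pair.
Thus all separation conditions hold among the tokens placed so far, and Lemma~\ref{lem:count} applies at each level.

Let $h$ be the home and $q$ the label of the token to be placed.
Call an earlier token \emph{near} if $a'_n+D'$ meets $B(h,3T_n)$.
The near tokens have at most $2k_n$ sites in total.
By~\eqref{eq:constants},
\[
 2(T_n-t_n)+1>2k_n\bigl(2(\rho_n+\gamma_n+t_n)+1\bigr).
\]
Hence there is $v\in B(h,T_n-t_n)$ whose second coordinate differs by more than $\rho_n+\gamma_n+t_n$ from that of each of these sites.
Choose the position $u\in B(v,t_n)$ and the offset $g$ by~\eqref{eq:witness}.
The second coordinate of each new site then differs by more than $\rho_n$ from that of each site of a near token.
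This gives (i) and (ii) for the near tokens.

For any other earlier token, and for all $\delta\in D$ and $\delta'\in D'$, we have
\[
 \|(h+\delta)-(a'_n+\delta')\|>3T_n-\gamma_n>T_n ,
\]
so (i) is vacuous.
Since $\|u-h\|\le T_n$ and $\|u'-a'_n\|\le T_n$, the sites of the two tokens are at distance greater than $T_n-\gamma_n\ge\rho_n$.
This gives (ii).
\end{proof}

\subsection{A gluing proposition for scaffolds}
The following proposition does not involve configurations.
It merges two scaffolds so that each token either survives on its own side or reaches the space between the two sides.

\begin{proposition}\label{prop:gluing}
Let $\mathcal S_\sE$ and $\mathcal S_\sF$ be scaffolds of depth $m$, and let $\sigma_0$ be a side map.
There is a scaffold of depth $m$ in which every token is of one of three types.
\begin{enumerate}[leftmargin=5em]
\item[\textup{Type $\sE$:}] it has the level, label, offset and anchor $a_0$ of a token of $\mathcal S_\sE$, and $\sigma_0=\sE$ on $a_0+D$.
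\item[\textup{Type $\sF$:}] it has the level, label, offset and anchor $a_0$ of a token of $\mathcal S_\sF$, and $\sigma_0=\sF$ on $a_0+D$.
\item[\textup{Type $*$:}] $\sigma_0(a_0+\delta)=*$ for some $\delta\in D$.
\end{enumerate}
\end{proposition}

\begin{proof}
We build the new scaffold from the largest scale downwards.

\medskip
\noindent\textbf{Step 1: Side maps and types.}
For $1\le j\le m$, obtain $\sigma_j$ from $\sigma_{j-1}$ by Lemma~\ref{lem:coarsening}, with $N=N_j$ and $T=T_j$.

Each token of the new scaffold will either be new, or be \emph{inherited} from the token of $\mathcal S_\sE$ or $\mathcal S_\sF$ with the same level, home and label.
An inherited token keeps its offset.
A token has \emph{type $\sE$ at scale $j$} if it is inherited from $\mathcal S_\sE$, has the same anchor $a_j$ as in $\mathcal S_\sE$, and $\sigma_j=\sE$ on $a_j+D$.
Type $\sF$ is defined in the same way.
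A token has \emph{type $*$ at scale $j$} if $\sigma_j(a_j+\delta)=*$ for some $\delta\in D$.

\medskip
\noindent\textbf{Step 2: The inductive statement.}
We carry out stages $j=m,m-1,\dots,1$.
Before stage $j$, we assume that:
\begin{itemize}
\item the nets of all levels greater than $j$ have been chosen;
\item each token of level greater than $j$ has an offset, anchors down to $a_j$ and directions down to $i_{j+1}$;
\item the separation conditions hold at all scales greater than $j$;
\item each token of level greater than $j$ has one of the three types at scale $j$.
\end{itemize}
These assumptions are vacuous for $j=m$.

\medskip
\noindent\textbf{Step 3: Stage $j$.}
We first choose the homes of level $j$.
Let $H^\sE$ be the set of homes of level $j$ of $\mathcal S_\sE$ that lie within distance $s_j$ of $\sigma_j^{-1}(\sE)$.
Define $H^\sF$ in the same way from $\mathcal S_\sF$ and $\sigma_j^{-1}(\sF)$.
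By Lemma~\ref{lem:coarsening}(3),
\[
 \dist(H^\sE,H^\sF)>T_j-2s_j=s_j .
\]
So $H^\sE\cup H^\sF$ is $s_j$-separated, and we extend it to an $s_j$-net $H_j$.
The tokens at homes in $H^\sE$ are inherited from $\mathcal S_\sE$, and those at homes in $H^\sF$ from $\mathcal S_\sF$.
The remaining tokens of level $j$ are new and get arbitrary offsets in $\Gamma_j$.

\medskip
\noindent\textbf{Claim 1.} Every token of level $j$ has one of the three types at scale $j$.

\begin{proof}[Proof of Claim 1]
Let $h$ be its home.
Suppose that $h\in H^\sE$.
Each point of $h+D$ is within $s_j+\gamma_j\le T_j$ of $\sigma_j^{-1}(\sE)$.
By Lemma~\ref{lem:coarsening}(3), $\sigma_j$ omits the value $\sF$ on $h+D$, so the token has type $\sE$ or $*$.
The case $h\in H^\sF$ is symmetric.

Suppose that $h\notin H^\sE\cup H^\sF$.
If $\sigma_j(h)=\sE$, then a home of level $j$ of $\mathcal S_\sE$ lies within $s_j$ of $h$, and this home belongs to $H^\sE$.
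That contradicts the separation of $H_j$.
Likewise $\sigma_j(h)\ne\sF$, so the token has type $*$.
\end{proof}

Now every token of level at least $j$ has a type at scale $j$, and we must choose $i_j$ and $a_{j-1}$ for each.
Begin with a token of type $\sE$.
Give it the direction $i_j$ that it has in $\mathcal S_\sE$, and let $P$ be its rail at scale $j$ in $\mathcal S_\sE$.
If $\sigma_{j-1}(w+\delta)=*$ for some $w\in P$ and $\delta\in D$, put $a_{j-1}=w$.
Otherwise, keep the anchor $a_{j-1}$ from $\mathcal S_\sE$.
Treat the tokens of type $\sF$ in the same way, using $\mathcal S_\sF$.

\medskip
\noindent\textbf{Claim 2.} The tokens treated so far satisfy $(\mathrm S_j)$, and each has one of the three types at scale $j-1$.

\begin{proof}[Proof of Claim 2]
Two tokens of type $\sE$ have the same anchors $a_j$, the same directions $i_j$ and the same lines $\ell_{i_j}(a_{j-1})$ as in $\mathcal S_\sE$.
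Hence they satisfy $(\mathrm S_j)$, and so do two tokens of type $\sF$.
For one token of each type, $(\mathrm S_j)$ is vacuous by Lemma~\ref{lem:coarsening}(3).

Consider a token of type $\sE$ at scale $j$.
If the first alternative above applies, then it has type $*$ at scale $j-1$.
Otherwise, for each $\delta\in D$, the map $\sigma_{j-1}$ omits $*$ on the connected set $P+\delta$, and so is constant there.
This set lies in $B(a_j+\delta,T_j)$ and has more than $N_j^d$ points.
By Lemma~\ref{lem:coarsening}(2), the constant value is $\sE$.
Thus the token has type $\sE$ at scale $j-1$.
The argument for type $\sF$ is the same.
\end{proof}

Finally, enumerate the tokens of type $*$ at scale $j$ and treat them one at a time.

\medskip
\noindent\textbf{Claim 3.} For the next such token, we can choose $i_j$ and $a_{j-1}$ so that it has type $*$ at scale $j-1$ and satisfies $(\mathrm S_j)$ with every token already treated at this stage.

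\begin{proof}[Proof of Claim 3]
Consider the triples consisting of a point $\delta\in D$, a treated token, and a point $\delta'\in D'$, such that
\[
 \|(a_j+\delta)-(a'_j+\delta')\|\le T_j .
\]
By Lemma~\ref{lem:count}, there are at most $4k_j$ such triples.
For each of them, call the $i'_j$-tube
\[
 B\bigl(\ell_{i'_j}(a'_{j-1}+\delta'-\delta),\rho_j\bigr)
\]
\emph{forbidden}.
The choice $i_j=i$, $a_{j-1}=w$ satisfies $(\mathrm S_j)$ whenever $w$ lies in no forbidden $i$-tube.
By~\eqref{eq:tubes}, at most $(4k_j)^2(2\rho_j+1)^d=N_j$ points lie both in a forbidden $1$-tube and in a forbidden $2$-tube.

Choose $\delta_0\in D$ with $\sigma_j(a_j+\delta_0)=*$.
By Lemma~\ref{lem:coarsening}(1), more than $N_j$ points $w\in B(a_j,T_j)$ satisfy $\sigma_{j-1}(w+\delta_0)=*$.
One of them avoids all forbidden $i$-tubes for some $i\in\{1,2\}$.
Take $a_{j-1}=w$ and $i_j=i$.
\end{proof}

The assumptions of Step~2 now hold with $j-1$ in place of $j$.

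\medskip
\noindent\textbf{Step 4: Conclusion.}
After stage $1$ we have a scaffold of depth $m$, and every token has one of the three types at scale $0$.
This is the assertion of the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sandwich}}\label{subsec:proofA}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
Take $T_0=9r+4$.
By Lemmas~\ref{lem:intersection} and~\ref{lem:basic}, it suffices to show that each $X_m$ is strongly irreducible with gap
\[
 4T_0+3r=39r+16 .
\]
Let $x,y\in X_m$ and $\dist(E,F)>4T_0+3r$.
Define $\sigma_0$ to be $\sE$ on $B(E,T_0+r)$, to be $\sF$ on $B(F,T_0+r)$, and to be $*$ elsewhere.
This is a side map.
Fix certificates for $x$ and $y$, and apply Proposition~\ref{prop:gluing} to their scaffolds, with $\mathcal S_\sE$ coming from $x$.

We first choose the positions.
Tokens of types $\sE$ and $\sF$ keep their positions from the certificates of $x$ and $y$.
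Their sites lie in
\[
 E^+=B(E,2T_0+r)\qquad\text{and}\qquad F^+=B(F,2T_0+r),
\]
respectively.
Treat the tokens of type $*$ one at a time.
For each, choose $u\in B(a_0,T_0)$ so that $u+D$ is at distance greater than $r$ from the sites of all tokens positioned earlier.
To see that this is possible, fix $\delta\in D$.
A token can interfere with $u+\delta$ only if $a'_0+D'$ meets $B(a_0+\delta,2T_0+r)$.
As $r\le T_0$, Lemma~\ref{lem:count} shows that there are at most $k_0$ such tokens, each with at most two sites.
So the number of excluded positions is at most
\[
 4k_0(2r+1)^d=8\cdot3^d(2r+1)^d<9^d(2r+1)^d=|B(a_0,T_0)| .
\]

For each token of type $*$, choose $\delta_0\in D$ with $\sigma_0(a_0+\delta_0)=*$, and call $v=u+\delta_0$ its \emph{private site}.
The cube $B(v,r)$ misses $E\cup F$, by the definition of $\sigma_0$.
It misses the sites of all other tokens, by the choice of the positions.
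If the token has a second site, then $B(v,r)$ misses that site too, because the offset has norm greater than $r$.

Since $\dist(E^+,F^+)>r$, some $z_0\in Z$ agrees with $x$ on $E^+$ and with $y$ on $F^+$.
It passes the tests of all tokens of types $\sE$ and $\sF$ at their positions.
Now run through the tokens of type $*$.
For each, use Lemma~\ref{lem:one_site} to change the current configuration inside $B(v,r)$, where $v$ is the private site, so that the test of this token is passed.
This requires avoiding a single symbol at $v$.
The change affects neither $E\cup F$ nor the test of any other token.

Private sites are distinct, so each coordinate is changed only finitely often.
The configurations therefore converge to some $z\in Z$.
This point has a certificate of depth $m$, and it agrees with $x$ on $E$ and with $y$ on $F$.
This proves (1).

For the last assertion, let $Z=A^{\Z^d}$ and $|A|>k_0$, and run the construction with $r=0$ and $T_0=0$.
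Every token then has position $a_0$.
Let $x,y\in X_m$ and $\dist(E,F)>1$.
The map $\sigma_0$ that is $\sE$ on $E$, $\sF$ on $F$ and $*$ elsewhere is a side map, so we can apply Proposition~\ref{prop:gluing} as before.
By Lemma~\ref{lem:count}, each point of $\Z^d$ is a site of at most $k_0$ tokens.

Put $z=x$ on $E$ and $z=y$ on $F$.
This takes care of the tokens of types $\sE$ and $\sF$.
Fill in the other coordinates one at a time.
At a site $v$, an orbit token with label $q$ excludes the symbol $q(v)$.
A subgroup token excludes the symbol at its other site, if that symbol is already defined.
At most $k_0$ symbols are excluded, so a choice is always available.
Every token of type $*$ has a site outside $E\cup F$, and its test is passed once its last site has been filled.
Hence $X_m$ is strongly irreducible with gap $1$.
\end{proof}

\subsection{Control of the entropy}

\begin{lemma}\label{lem:entropy}
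For every non-empty subshift $Y\subseteq A^{\Z^d}$ and every $\varepsilon>0$, there is a strongly irreducible subshift $Z$ with $Y\subseteq Z\subseteq A^{\Z^d}$ and $h(Z)\le h(Y)+\varepsilon$.
\end{lemma}

\begin{proof}
Fix a symbol $0\in A$ and an integer $n\ge1$.
A \emph{block} is a translate of $\{1,\dots,n\}^d$.
Let $Z_n$ be the set of configurations $z$ for which there is a union of blocks $V$, possibly empty, such that $z=0$ on $V$ and $z$ agrees with some point of $Y$ on each connected component of $\Z^d\setminus V$.
The conditions on the pair $(z,V)$ are closed and invariant.
So $Z_n$ is a subshift, and it contains $Y$.

Let $z,z'\in Z_n$, with corresponding sets $V,V'$, and let $\dist(E,F)>2n$.
Let $V''$ be the union of the blocks in $V$ that meet $E$, the blocks in $V'$ that meet $F$, and all blocks that miss $E\cup F$.
Put $E^+=B(E,n-1)$ and $F^+=B(F,n-1)$.
These two sets are at distance greater than $2$, and they cover $\Z^d\setminus V''$.
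A block that meets $E^+$ misses $F$, so $E^+\cap V\subseteq V''$.
Similarly $F^+\cap V'\subseteq V''$.
Thus each component of $\Z^d\setminus V''$ lies in $E^+\setminus V$ or in $F^+\setminus V'$.

Define $z''$ to be $0$ on $V''$, to be $z$ on $E^+\setminus V''$, and to be $z'$ on $F^+\setminus V''$.
Then $z''\in Z_n$.
Since $E\cap V''\subseteq V$ and $F\cap V''\subseteq V'$, it is a gluing of $z$ and $z'$.
Hence $Z_n$ is strongly irreducible.

To bound the entropy, tile a cube of side $L$ by cubes of side $m$, where $m$ divides $L$.
On an axis-parallel line, $V$ is a union of intervals of length at least $n$.
So the large cube contains at most $dL^{d-1}(2L/n+4)$ pairs of neighbours with exactly one point in $V$.
This number also bounds the number of tiles that meet both $V$ and its complement.
Every other tile carries the zero pattern or a pattern of $Y$.
Counting the choices of the exceptional tiles and of the patterns, and letting $L\to\infty$, we obtain
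\[
 h(Z_n)\le\frac{\log\bigl(2|\mathcal P_m(Y)|+2\bigr)}{m^d}+\frac{2dm^d\log|A|}{n}.
\]
Choose $m$ large, and then $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Apply Theorem~\ref{thm:sandwich} to $Y$ and the subshift $Z$ from Lemma~\ref{lem:entropy}.
\end{proof}

\section{Subshifts defined by syndetic aperiodic pairs}\label{sec:never}

In this section $d=2$.
If $X_R$ were strongly irreducible, it would contain a pair of exchangeable patterns.
We show that the points carrying one of these patterns along a suitable lattice would then form a subshift of finite type, contrary to Lightwood's theorem.
The local lemma is used to break periods much as in~\cite{ABT19}.

\begin{proof}[Proof of Theorem~\ref{thm:never}]
Suppose that $X=X_R$ is non-empty and strongly irreducible with gap $r$.
A square containing an $n$-aperiodic pair has side greater than $n$, so
\begin{equation}\label{eq:Rn}
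 R_n\ge n+1\qquad(n\ge1).
\end{equation}
As $X$ has no periodic point, it has at least two points.
Take $b$, $p$ and $p'$ from Lemma~\ref{lem:exchange}, and put $B=B(0,b)$.

\medskip
\noindent\textbf{Step 1: A subsystem with a lattice of exchangeable patterns.}
Put $M=2b+r+1$ and
\[
 L=\{(i,j)\in\Z^2:j\equiv Mi\pmod{M^2}\}.
\]
This subgroup contains $M^2\Z^2$ and meets every column in a progression of difference $M^2$.
If $(i,j)\in L\setminus\{0\}$ and $|i|<M$, then $j$ is a non-zero multiple of $M$.
So distinct points of $L$ are at distance at least $M$.
Consequently the \emph{boxes} $t+B$, $t\in L$, are at mutual distance greater than $r$.

Let $X'$ be the set of points of $X$ that carry the pattern $p$ on every box.
It is closed and invariant under $M^2\Z^2$.
It is non-empty, by repeated gluing and compactness.

Let $x,y\in X'$ and $\dist(E,F)>2r+2b$.
Let $F'$ be the union of $F$ and the boxes at distance at most $r$ from $F$.
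Let $E'$ be the union of $E$ and all other boxes.
Then $\dist(E',F')>r$, and a gluing in $X$ of $x$ on $E'$ with $y$ on $F'$ belongs to $X'$.
Reading $M^2\times M^2$ squares as single symbols therefore turns $X'$ into a non-empty strongly irreducible $\Z^2$-subshift.

\medskip
\noindent\textbf{Step 2: The subsystem is of finite type.}
Put $\alpha_n=2^{-n/(2M^2)}$.
Choose $n_0\ge4M^2$ so that
\begin{equation}\label{eq:tail}
 8|B|\sum_{k>n_0}k\alpha_k\le\frac1{4M^2},
\end{equation}
and put $s=4b+\max_{n\le n_0}R_n$.
Let $x$ be a configuration that carries $p$ on every box and all of whose $s\times s$ patterns occur in $X$.
We show that $x\in X$.

For $\omega\in\{0,1\}^L$, let $x^\omega$ be obtained from $x$ by replacing $p$ with $p'$ on each box $t+B$ with $\omega_t=1$.

\medskip
\noindent\textbf{Claim 1.} For every $\omega$ and every $n\le n_0$, every $R_n\times R_n$ square contains an $n$-aperiodic pair for $x^\omega$.

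\begin{proof}[Proof of Claim 1]
Let $Q$ be such a square.
The square $B(Q,2b)$ has side at most $s$, so some point of $X$ agrees with $x$ on it.
This square contains every box that meets $Q$.
Performing the exchanges on those boxes gives a point of $X$ that agrees with $x^\omega$ on $Q$.
\end{proof}

\noindent\textbf{Claim 2.} There is $\omega$ such that, for every $n>n_0$, every $R_n\times R_n$ square contains an $n$-aperiodic pair for $x^\omega$.

\begin{proof}[Proof of Claim 2]
Choose the bits $\omega_t$ independently and uniformly.
For $n>n_0$ and $v\in\Z^2$, let $\mathcal E_{n,v}$ be the event that
\[
 x^\omega(v+je_2)=x^\omega(v+je_2+ne_1)\qquad(0\le j<n).
\]
By~\eqref{eq:Rn}, the $R_n\times R_n$ square with lower left corner $v$ contains all these sites.
So it suffices to avoid all the events $\mathcal E_{n,v}$.

The segment $\{v+je_2:0\le j<n\}$ contains at least $\lfloor n/M^2\rfloor$ points $t\in L$.
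At such a point, $x^\omega(t)$ equals $p(0)$ or $p'(0)$ according to $\omega_t$.
Since $n>b$, the boxes at these points miss the second segment.
Conditioning on all other bits gives
\[
 \Pr(\mathcal E_{n,v})\le2^{1-n/M^2}\le2^{-3n/(4M^2)} ,
\]
where the last inequality uses $n\ge4M^2$.

The event $\mathcal E_{n,v}$ is determined by the bits of the at most $2n$ boxes that meet its two segments.
A given box meets the segments of at most $2k|B|$ events $\mathcal E_{k,w}$ with a given $k$.
So $\mathcal E_{n,v}$ shares a bit with at most $4nk|B|$ of the events $\mathcal E_{k,w}$.
We have $1-\alpha\ge4^{-\alpha}$ for $0\le\alpha\le1/2$.
Together with~\eqref{eq:tail}, this yields
\[
 \alpha_n\prod_{k>n_0}(1-\alpha_k)^{4nk|B|}
 \ge2^{-n/(2M^2)}\,2^{-n/(4M^2)}
 \ge\Pr(\mathcal E_{n,v}).
\]
Lemma~\ref{lem:lll} now gives the required $\omega$.
\end{proof}

For this $\omega$, the two claims show that $x^\omega\in X$.
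Undo the exchanges one at a time.
Every intermediate configuration lies in $X$ by Lemma~\ref{lem:exchange}, and these configurations converge to $x$.
Hence $x\in X$.

\medskip
\noindent\textbf{Step 3: The contradiction.}
By Step~2, membership in $X'$ is decided by the patterns on the boxes and on the $s\times s$ squares.
So the recoding of $X'$ in Step~1 is of finite type.
By Theorem~\ref{thm:lightwood}, it has a periodic point.
This gives a periodic point of $X_R$, which is impossible.
\end{proof}

\section{Applications to periodic points and gluing closures}\label{sec:applications}

\subsection{Sets of periodic points}
There is a non-empty free subshift $Y_0$ on two symbols.
For example, take the orbit closure of $v\mapsto\one_{[0,1/2)}(\theta\cdot v\bmod1)$, where $1,\theta_1,\dots,\theta_d$ are rationally independent.

\begin{corollary}\label{cor:periodic_sets}
For a set $P\subseteq A^{\Z^d}$ of periodic points, the following are equivalent:
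\begin{enumerate}[label=\textup{(\arabic*)}]
\item $P=\Per(X)$ for some subshift $X\subseteq A^{\Z^d}$;
\item $P=\Per(X)$ for some infinite strongly irreducible subshift $X\subseteq A^{\Z^d}$ with gap $16$;
\item $P$ is shift-invariant and contains every periodic point of its closure.
\end{enumerate}
\end{corollary}

\begin{proof}
The implications (2)$\implies$(1)$\implies$(3) are clear.
For (3)$\implies$(2), apply Theorem~\ref{thm:sandwich} with $Y=\overline P\cup Y_0$ and $Z=A^{\Z^d}$.
\end{proof}

In particular, there is an infinite strongly irreducible subshift with exactly one periodic point.
So the finite type hypothesis cannot be removed from~\cite[Theorem~1.1]{CC12}.
The periods can also be prescribed.

\begin{corollary}\label{cor:periods}
Let $\mathcal N$ be any family of finite-index subgroups of $\Z^d$ with $\Z^d\in\mathcal N$.
There is a strongly irreducible subshift of $\{0,1\}^{\Z^d}$ such that the stabilizers of its periodic points are exactly the members of $\mathcal N$.
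\end{corollary}

\begin{proof}
Let $P$ consist of the zero configuration and the indicator functions of all cosets of members of $\mathcal N$.
The stabilizers of the points of $P$ are exactly the members of $\mathcal N$.

Let $q\in\overline P$ be periodic and non-zero.
After a shift, $q(0)=1$, so $q=\lim_k\one_{\Lambda_k}$ with $\Lambda_k\in\mathcal N$.
Then $q=\one_\Lambda$ for a subgroup $\Lambda$, which has finite index because $q$ is periodic.
For large $k$, the group $\Lambda_k$ contains a fixed finite generating set of $\Lambda$ and misses a fixed representative of each other coset of $\Lambda$.
Hence $\Lambda_k=\Lambda$, and $q\in P$.
Now apply Corollary~\ref{cor:periodic_sets}.
\end{proof}

\subsection{Closure under a gluing rule}
A \emph{gluing rule with gap $r$} assigns to configurations $x,y$ and sets $E,F$ with $\dist(E,F)>r$ a configuration that agrees with $x$ on $E$ and with $y$ on $F$.
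As in~\cite[Section~1.2]{H25}, the \emph{closure} of a subshift $Y$ under the rule is the set of configurations obtained from points of $Y$ by finitely many applications of the rule.

\begin{corollary}\label{cor:closure}
For every non-empty subshift $Y\subseteq A^{\Z^d}$, there is a gluing rule with gap $16$ such that the closure of $Y$ under this rule lies in a subshift with the same periodic points as $Y$.
In particular, every non-empty $X_R$ has a closure without periodic points.
\end{corollary}

\begin{proof}
Take $X$ from Theorem~\ref{thm:sandwich} with $Z=A^{\Z^d}$.
When both inputs lie in $X$, let the rule choose a gluing in $X$.
On other inputs, define it arbitrarily.
\end{proof}

\begin{remark}
Hochman suggested in~\cite[Section~1.1]{H25} that there may be a strongly irreducible subshift without periodic points that has both gap $1$ and alphabet $\{0,1\}$.
For $d=2$, Theorem~\ref{thm:sandwich} gives gap $16$ on two symbols and gap $1$ on nineteen symbols.
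We have not obtained both optimal values at once.
\end{remark}

\begin{remark}
By the theorem of Bertrand and Weiss, Theorem~\ref{thm:sandwich} fails for $d=1$.
The proof uses $d\ge2$ essentially in Lemma~\ref{lem:coarsening} and in the choice between two directions for the rails.
It also relies on the scale-independent bound of Lemma~\ref{lem:packing}, so it does not extend directly to groups of exponential growth.
We do not know whether the theorem holds for non-abelian free groups or for surface groups of genus at least two.
\end{remark}

\end{document}
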